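\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\begin{document}

\begin{center}
{\large\bf Sharp Uniform Estimates for the Whole Spectrum\\ of the Time and Frequency Limiting Operator.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}--- Let $\lambda_n(c)$ be the eigenvalues of the time and frequency limiting operator with bandwidth $c$. For $n\ge 2c/\pi$, Bonami and Karoui approximated $\lambda_n(c)$ by a formula involving elliptic integrals, up to powers of $n$ and $c$. We remove both this loss and the restriction on $n$. We give an explicit increasing function $\Sigma$ such that, for every $n\ge0$ and every $c>0$, the number $\ln\big((1-\lambda_n)/\lambda_n\big)$ lies between $\Sigma(n)$ and $\Sigma(n+1)$. This determines the number of eigenvalues above any threshold to within one unit. We then find the optimal order of the error in the formula of Bonami and Karoui. With corrections involving the Gamma function, we obtain both $\lambda_n(c)$ and $1-\lambda_n(c)$ with relative error $O(1/(n+c+1))$, before, inside and after the plunge region.

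\section{Introduction}

Given $c>0$, consider on $L^2([-1,1])$ the operators
$$
\mathcal F_cf(x)=\int_{-1}^1e^{icxy}f(y)\,dy,\qquad \mathcal Q_c=\frac c{2\pi}\mathcal F_c^*\mathcal F_c,\qquad \mathcal L_cf=-\big((1-x^2)f'\big)'+c^2x^2f .
$$
Their common eigenfunctions are the prolate spheroidal wave functions $\psi_n$, $n\ge0$, which we normalize in $L^2([-1,1])$. The corresponding eigenvalues are $\mu_n$, $\lambda_n=\frac c{2\pi}|\mu_n|^2$ and $\chi_n$, with $1>\lambda_0>\lambda_1>\cdots$ and $0<\chi_0<\chi_1<\cdots$, see \cite{SP,ORX}. Throughout, we write
$$
N=n+\frac12,\qquad d=\Big|N-\frac{2c}\pi\Big|,\qquad L_n=\ln\frac{1-\lambda_n}{\lambda_n}.
$$
An additive error $\varepsilon$ in $L_n$ gives a relative error at most $e^\varepsilon-1$ in both $\lambda_n$ and $1-\lambda_n$.

Three limits of $\lambda_n(c)$ are classical: $n\to\infty$ with $c$ fixed (Widom \cite{Wi}), $c\to\infty$ with $n$ fixed (Fuchs \cite{Fu}), and $c\to\infty$ with $L_n$ bounded (Landau and Widom \cite{LW}). Slepian \cite{Sl} and des Cloizeaux and Mehta \cite{dCM} derived finer asymptotic formulas by formal arguments. As for uniform results, let $\K,\E$ be the complete elliptic integrals, and for $c\le\pi N/2$ put
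\begin{equation}\label{hat}
\widehat\lambda_n=\exp\Big(-\frac{\pi^2N}2\int_k^1\frac{dt}{t\,\E(t)^2}\Big),\qquad\mbox{where }\ \frac k{\E(k)}=\frac{2c}{\pi N}.
\end{equation}
The main theorem of Bonami and Karoui \cite{BK} states that, for $n\ge3$ and $c\le\pi n/2$,
\begin{equation}\label{BK}
|\ln(\lambda_n/\widehat\lambda_n)|\le\delta_1+\delta_2\ln n+\delta_3\ln^+(1/c).
\end{equation}
Their proof gives $\delta_2$ in the hundreds. Their numerical tests suggest instead that $\lambda_n/\widehat\lambda_n$ goes from $1/2$ to $1$ as $n$ goes from $2c/\pi$ to infinity.

Later work has concentrated on $n<2c/\pi$ and on the counting function. After \cite{BJK}, Kulikov \cite{Ku} found $\ln(1-\lambda_n)$ up to constant factors when $2c/\pi-n$ exceeds a multiple of $\ln^2c$. Karnik, Romberg and Davenport \cite{KRD} gave an explicit upper bound for the number of eigenvalues in $(\varepsilon,1-\varepsilon)$. Kulikov and Dam Larsen \cite{KDL} found the order of this number for small $\varepsilon$. Using and extending the determinant asymptotics of \cite{BDIK}, Azimifard \cite{Az} computed $\#\{n:\lambda_n>\varepsilon\}$ with an error $O(\ln c+|\ell|)$, where $\ell=\ln\frac{1-\varepsilon}\varepsilon$, in the ranges $6\le\ell\le C\ln c$ and $6\le-\ell\le c^{1/3}$.

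To state our results we introduce, for $z\ge0$, the two integrals
\begin{equation}\label{AS}
A(z)=\int_0^{\min(1,\sqrt z/c)}\sqrt{\frac{z-c^2x^2}{1-x^2}}\,dx,\qquad S(z)=\int_\R\Big(\sqrt{\frac{z+c^2s^2}{1+s^2}}-c\Big)ds .
\end{equation}
For $\nu\ge0$, we define $z_\nu$ by $A(z_\nu)=\pi\nu/2$ and we set $\Sigma(\nu)=S(z_\nu)$. The function $\Sigma$ increases from $\Sigma(0)=-2c$ to $+\infty$ and vanishes at $2c/\pi$. With $k'=\sqrt{1-k^2}$, $\K=\K(k)$, $\K'=\K(k')$, and likewise for $\E$, its graph consists of the two arcs
\begin{equation}\label{arcs}
(\nu,\Sigma)=\Big(\frac{2c}\pi(\E-k'^2\K),\,-2c(\E'-k^2\K')\Big),\qquad (\nu,\Sigma)=\Big(\frac{2c\,\E}{\pi k},\,\frac{2c}k(\K'-\E')\Big),
\end{equation}
where $0<k<1$. We will see that $\widehat\lambda_n=e^{-\Sigma(N)}$. Our first theorem has no unspecified constant.

\begin{theorem}\label{T1}
For all $n\ge0$ and $c>0$,
$$\Sigma(n)<\ln\frac{1-\lambda_n(c)}{\lambda_n(c)}<\Sigma(n+1).$$
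\end{theorem}

\begin{corollary}\label{C1}
Let $c>0$ and $0<\varepsilon<1$. Let $\nu$ solve $\Sigma(\nu)=\ln\frac{1-\varepsilon}\varepsilon$, with $\nu=0$ if there is no solution. Then $\#\{n:\lambda_n(c)>\varepsilon\}$ equals $\lfloor\nu\rfloor$ or $\lceil\nu\rceil$.
\end{corollary}

The next two theorems locate $L_n$ inside this interval. They involve the corrections
$$
r_n=\ln\frac{\sqrt{2\pi}\,(N/e)^N}{n!},\qquad \varphi(2\pi b)=\arg\Gamma\big(\tfrac12+ib\big)-b\ln|b|+b\quad(b\in\R),
$$
where $\varphi$ is continuous and $\varphi(0)=0$. One has $r_n\sim1/(24N)$ and $|\varphi|\le\frac12\ln2$, see Section 2.

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that, for all $n\ge0$ and $c>0$,
$$|L_n-\Sigma(N)-r_n|\le\frac C{\ln(n+2)+d}.$$
\end{theorem}

\begin{theorem}\label{T3}
For all $n\ge0$ and $c>0$, the equation
\begin{equation}\label{ell}
\ell=\Sigma\Big(N+\frac2\pi\varphi(\ell)\Big)
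\end{equation}
has a solution. Every solution $\ell_n$ satisfies $|L_n-\ell_n|\le C/N$, with $C$ absolute.
\end{theorem}

Both error terms are of optimal order, in the sense of Proposition \ref{opt}. Using Theorem \ref{T3} for $c\le16N$ and Theorem \ref{T2} for $c\ge16N$, we know $L_n$ up to $O(1/(n+c+1))$ in all cases. Theorem \ref{T2} also gives the following sharp form of \eqref{BK}.

\begin{corollary}\label{C2}
Uniformly for $n\ge0$ and $0<c\le\pi N/2$,
$$\lambda_n(c)=\frac{\widehat\lambda_n}{1+\widehat\lambda_n}\,\exp\Big(O\Big(\frac1{\ln(n+2)+d}\Big)\Big).$$
In particular, \eqref{BK} holds with $\delta_2=\delta_3=0$.
\end{corollary}

The factor $1/(1+\widehat\lambda_n)$ accounts for the passage from $1/2$ to $1$ observed in \cite{BK}.

Here is the reason why $L_n$ is the right quantity to study. The proof of \eqref{BK} integrates an approximation of $\psi_n(1)^2$ with respect to $c$, and this approximation fails in the plunge region. We show instead that $e^{L_n}$ is exactly a Wronskian of the equation $\mathcal L_cy=\chi_ny$ restricted to the \emph{imaginary} axis. There the equation has no singular point and no turning point, whatever $n$ and $c$ may be. The same Wronskian then determines $\chi_n$ through a Hilbert transform.

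Several ingredients come from earlier work. The Liouville transformation of Section 2 is the one used in \cite{Os,BK2}, and rigorous WKB approximations of $\psi_n$ can be found in \cite{BK2,Du}. The relation between $\lambda_n$ and the size of $\psi_n$ at infinity goes back to \cite{SP}. Stokes data of the prolate equation are studied in \cite{RRTF}, and its spectrum beyond $[-1,1]$ in \cite{CM}. Turning a functional relation between spectral determinants into an integral equation is a familiar idea in exact WKB analysis, see \cite{DT}. The function $\varphi$ is implicit in Slepian's formal result \cite{Sl}, which we prove as Corollary \ref{C3}.

Section 2 contains estimates of $\Sigma$, $\varphi$ and $\chi_n$. The theorems are proved in Section 3, and Section 4 compares them with published numerical values. The letters $C,\eta$ denote positive absolute constants that may change from line to line, and $c_0$ is a large absolute constant. The constants in $O(\cdot)$ and $\asymp$ are absolute unless we say that a parameter is fixed.

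\section{Estimates of elliptic integrals and eigenvalues $\chi_n(c)$.}

We use the following classical facts \cite{ORX}. The function $\psi_n$ is entire, has the parity of $n$, has exactly $n$ zeros in $(-1,1)$, and does not vanish at $1$. Moreover,
\begin{equation}\label{chi}
N^2\le\chi_n+\tfrac14\le N^2+c^2 .
\end{equation}

Put $M=\max(c,\sqrt z)$ and $k=\min(c,\sqrt z)/M$. Differentiating \eqref{AS} gives
\begin{equation}\label{der}
A'(z)=\frac{\K}{2M},\qquad S'(z)=\frac{\K'}M,\qquad\mbox{and so}\quad \Sigma'(\nu)=\pi\frac{\K'}{\K}\ \mbox{ at } z=z_\nu .
\end{equation}
Together with $A(c^2)=c$ and $S(c^2)=0$, this gives \eqref{arcs}. Direct bounds on $A$ show that
\begin{equation}\label{znu}
\nu^2\le z_\nu\le\max(c^2,\pi^2\nu^2/4),\qquad\mbox{and}\quad z_\nu\le2\nu c\ \mbox{ if }\nu\le c/2 .
\end{equation}
Legendre's relation $\E\K'+\E'\K-\K\K'=\pi/2$ has two consequences. First, the derivative of $(\K'-\E')/\E$ with respect to $k$ is $-\pi/(2k\E^2)$, which proves that $\widehat\lambda_n=e^{-\Sigma(N)}$. Second, since $\Sigma$ is homogeneous of degree one in $(c,\nu)$,
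\begin{equation}\label{dcS}
\partial_c\Sigma(\nu)=\frac{\Sigma-\nu\Sigma'}c=-\frac\pi{\K}=-\frac{\pi}{2cA'(z_\nu)}\qquad(0<\nu<2c/\pi).
\end{equation}

\begin{lemma}\label{Sig}
(i) If $\nu\ge c$, then $\Sigma'(\nu)\asymp\ln(2+\nu/c)$ and $\Sigma(\nu)\asymp\nu\ln(2+\nu/c)$.

(ii) If $c/32\le\nu\le3c$ and $t=|\nu-2c/\pi|>0$, then $\Sigma'(\nu)\asymp1/\ln(2+c/t)$ and $|\Sigma(\nu)|\asymp t/\ln(2+c/t)$.

(iii) If $0<\nu\le c/8$, then $\Sigma'(\nu)\asymp\ln(c/\nu)$ and $|\Sigma(\nu)|\asymp c$.
\end{lemma}

\begin{proof}
We use \eqref{arcs}, \eqref{der} and the expansion $\K=\ln(4/k')+O(k'^2\ln(2/k'))$. In cases (i) and (iii), $k$ stays away from $1$, with $k\asymp c/\nu$ and $k^2\asymp\nu/c$ respectively. In case (ii), $k$ stays away from $0$, and $y=|z_\nu/c^2-1|$ satisfies $t\asymp cy\ln(2+1/y)$, $|\Sigma|\asymp cy$ and $\K\asymp\ln(2+1/y)$.
\end{proof}

We turn to $\varphi$. For $\Re\zeta\ge0$, Binet's formula reads
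$$
\beta(\zeta):=\ln\Gamma(\zeta+\tfrac12)-\zeta\ln\zeta+\zeta-\tfrac12\ln2\pi=-\int_0^\infty\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)e^{-\zeta t}\,\frac{dt}t .
$$
Hence $|\beta|\le|\beta(0)|=\frac12\ln2$. By Stirling's series, $\beta(\zeta)=-1/(24\zeta)+O(|\zeta|^{-3})$. We have $r_n=-\beta(N)$. Since $|\Gamma(\frac12+ib)|^2=\pi/\cosh\pi b$, we also have
$$
-i\beta(-ib)=-\varphi(2\pi b)+\tfrac i2\Lambda(2\pi b),\qquad \Lambda(\ell):=\ln(1+e^{-|\ell|}).
$$
The left side is holomorphic for $\Im b>0$ and decays at infinity. Therefore
\begin{equation}\label{HL}
\Hi\Lambda=-\varphi,\qquad\mbox{where }\ \Hi f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{f(t)}{t-x}\,dt .
\end{equation}
Finally $2\pi\varphi'(2\pi b)=\Re(\Gamma'/\Gamma)(\frac12+ib)-\ln|b|$. Thus
\begin{equation}\label{phi}
\begin{gathered}
|\varphi|\le\tfrac12\ln2,\qquad \varphi'(\ell)=\frac1{2\pi}\ln\Big(1+\frac1{|\ell|}\Big)+O(1),\\
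\varphi(\ell)=\frac\pi{12\ell}+O(|\ell|^{-3})\quad\mbox{and}\quad\varphi'(\ell)=O(\ell^{-2})\quad\mbox{for }|\ell|\ge1 .
\end{gathered}
\end{equation}

The bounds $z_n<\chi_n<z_{n+1}$ are proved for $\chi_n>c^2$ in \cite{Os,BK2}. We need them in all cases, and with a margin on the right. For $w>0$ put
$$\delta(w)=\tfrac14\big(1+\max(1,c^2/w)\big).$$

\begin{lemma}\label{sturm}
For all $n\ge0$ and $c>0$, we have $z_n\le\chi_n<z_{n+1}-\delta(z_{n+1})$.
\end{lemma}

\begin{proof}
Let $w>0$, $m=w/c^2$ and $x_*=\min(1,\sqrt m)$. For $|x|<x_*$ put
$$
Q=w-c^2x^2,\qquad \rho=\big((1-x^2)Q\big)^{1/4},\qquad \xi=\int_0^x\sqrt{\frac{Q(t)}{1-t^2}}\,dt .
$$
The variable $\xi$ runs over an interval of length $2A(w)$. With $\alpha_1=2x/(1-x^2)$ and $\alpha_2=2x/(m-x^2)$, we have $\rho'/\rho=-(\alpha_1+\alpha_2)/4$, and a computation gives
$$
\omega:=-Q\,\frac{\rho_{\xi\xi}}\rho=\frac12+\frac{1-x^2}{2(m-x^2)}+\frac{1-x^2}{16}\big((\alpha_1-\alpha_2)^2+4\alpha_2^2\big).
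$$
If $m\ge1$, then $\omega>\frac12$. If $m<1$, then $\omega\ge\frac12(1+1/m)$. In both cases $\omega>\delta(w)$.

For the upper bound take $w=z_{n+1}$. The function $Y=\rho\psi_n$ satisfies
$$Y_{\xi\xi}+VY=0,\qquad V=1+(\chi_n-w+\omega)/Q .$$
Suppose that $\chi_n\ge w-\delta(w)$, so that $V>1$. Then $Y$ vanishes in every open subinterval of length $\pi$. Indeed, testing with a sine shows that the lowest Dirichlet eigenvalue of $-\partial_\xi^2-V$ on a slightly shorter interval is negative, which excludes a positive solution. Since $2A(w)=(n+1)\pi$, the function $\psi_n$ would have $n+1$ zeros, a contradiction.

For the lower bound take $n\ge1$, $w=\chi_n$ and $G=(1-x^2)\psi_n'$. We claim that $G$ has at least $n+1$ zeros in $[-x_*,x_*]$. Rolle's theorem gives one between any two consecutive zeros of $\psi_n$, and if $x_*=1$ we add the points $\pm1$. If $x_*<1$, then $(\psi_nG)'=(1-x^2)\psi_n'^2+(c^2x^2-w)\psi_n^2$ shows that $\psi_nG<0$ on $[x_*,1)$. So the largest zero of $\psi_n$ is less than $x_*$, and $G$ vanishes between this zero and $x_*$. By symmetry the claim follows.

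We have $G=\rho^2(\psi_n)_\xi$ and $G_\xi=-\rho^2\psi_n$. Hence $Z=G/\rho$ satisfies
$$Z_{\xi\xi}+Z=\big(2(\rho_\xi/\rho)^2+\omega/Q\big)Z,$$
where the factor on the right is positive. Also $Z\to0$ at $x=\pm1$ when $x_*=1$. Suppose that two consecutive zeros of $Z$ are at distance less than $\pi$, with $Z>0$ between them. For a suitable $\xi_0$, the quotient $Z/\sin(\xi-\xi_0)$ then has a positive interior maximum. At this point $Z_{\xi\xi}+Z\le0$, which is impossible. So $2A(\chi_n)\ge n\pi$.
\end{proof}

When $c$ is small compared with $n$ we need a finer estimate.

\begin{lemma}\label{leg}
If $c\le N/2$, then $\nu=\frac2\pi A(\chi_n+\frac14)$ satisfies $N/2\le\nu\le2N$ and $|\nu-N|\le Cc^2/N^3$.
\end{lemma}

\begin{proof}
Let $w=\chi_n+\frac14$ and $q=c^2/w$. By \eqref{chi}, $q\le c^2/N^2\le\frac14$, and $\nu=\frac2\pi\sqrt w\,\E(\sqrt q)$ lies in $[N/2,2N]$. The function $v(t)=\sqrt{\sin t}\,\psi_n(\cos t)$ solves
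$$v''+\Big(w-c^2\cos^2t+\frac1{4\sin^2t}\Big)v=0 .$$
Put $\xi(t)=\frac\pi{2\E(\sqrt q)}\int_0^t\sqrt{1-q\cos^2\tau}\,d\tau$, which maps $[0,\pi]$ onto itself. Then $Y=\sqrt{\xi'}\,v$ solves
$$
Y_{\xi\xi}+\Big(\nu^2+\frac1{4\sin^2\xi}+W\Big)Y=0,\qquad W=\frac1{4\xi'^2\sin^2t}-\frac1{4\sin^2\xi}-\frac{\{\xi,t\}}{2\xi'^2},
$$
where $\{\xi,t\}$ is the Schwarzian derivative. The function $\xi(t)-t$ is odd, $\pi$-periodic and smooth in $(t,q)$. So $\xi'\sin t/\sin\xi$ is smooth, is even about $0$ and $\pi$, and equals $1$ at these points. It follows that $W$ is smooth on $[0,\pi]\times[0,\frac14]$. As it vanishes for $q=0$, we get $|W|\le Cq$.

As a function of $\cos\xi$, the quotient $Y/\sqrt{\sin\xi}$ is a bounded eigenfunction of $\mathcal L_0-W$, with eigenvalue $\nu^2-\frac14$ and with $n$ zeros. The corresponding eigenvalue of the Legendre operator $\mathcal L_0$ is $N^2-\frac14$. The min-max principle gives $|\nu^2-N^2|\le Cq$.
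\end{proof}

\section{Sharp estimates of eigenvalues $\lambda_n(c)$.}

\noindent{\bf Sketch of the proofs.} We construct an entire function $T$ with $L_n=\ln T(\chi_n)$, and a phase $\theta$ with $\theta(\chi_n)=\pi N/2$. A variational principle shows that $\ln T$ is close to $S$. With Lemma \ref{sturm}, this gives Theorem \ref{T1}. Next, $\theta-A$ is the Hilbert transform of a function close to $\Lambda\circ S$, so that $\theta$ is close to $A-\varphi\circ S$ by \eqref{HL}. This leads to \eqref{ell}. The ranges $c\le N/2$ and $c\ge16N$ each need one more argument.

\medskip
\noindent{\bf First step: an exact formula.}
\smallskip

For $z\in\mathbb C$ consider the equation
\begin{equation}\label{ode}
\big((x^2-1)y'\big)'+(c^2x^2-z)y=0 .
\end{equation}
The bracket $[f,g]=(x^2-1)(fg'-f'g)$ of two solutions is locally constant. Let $P(x,z)$ be the solution that is holomorphic at $x=1$ with $P(1)=1$. It extends to $\mathbb C\setminus(-\infty,-1]$.

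In the upper half-plane, let $U=e^{icx}v(x)/\sqrt{x^2-1}$, where $\sqrt{x^2-1}\sim x$ and $v$ solves the Volterra equation
$$
v(x)=1-\int_0^\infty\frac{1-e^{-2c\tau}}{2c}\,(Vv)(x+i\tau)\,d\tau,\qquad V(x)=\frac{z-c^2}{x^2-1}-\frac1{(x^2-1)^2}.
$$
Then $U$ solves \eqref{ode}, extends to $\R\setminus\{\pm1\}$, and satisfies $U\sim e^{icx}/x$ and $U'\sim ice^{icx}/x$ at infinity. In the lower half-plane put $U^\sharp(x,z)=\overline{U(\bar x,\bar z)}$. For fixed $x$, the functions $P,U$ and their $x$-derivatives are entire of exponential type in $z$. This follows from Gronwall's lemma, applied to the equation for $v$ and to
$$P(x)=1+\int_1^x\frac1{\xi^2-1}\int_1^\xi(z-c^2t^2)P(t)\,dt\,d\xi .$$

On the imaginary axis, $U(is)=-iu(s)$, where
\begin{equation}\label{imag}
(pu')'=Qu,\qquad p=1+s^2,\quad Q=z+c^2s^2,\qquad u\sim e^{-cs}/s\quad(s\to+\infty).
\end{equation}
We continue $u$ to $\R$ by this equation. For $z\ge0$, $pu'$ increases as long as $u>0$, so $u>0$ and $u'<0$ on $\R$. We define the entire functions
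$$
T(z)=-\frac{u(0)u'(0)}c,\qquad F(z)=\sqrt{\frac\pi{2c}}\,\big(-u'(0)P(0)-iu(0)P'(0)\big).
$$

\begin{proposition}\label{exact}
The function $F$ is of exponential type and has no zero in $\Im z\ge0$. On the real axis $|F|^2=1+T$. Moreover,
\begin{equation}\label{lam}
\lambda_n=\frac1{1+T(\chi_n)},\qquad\mbox{that is,}\qquad L_n=\ln T(\chi_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $a=[P,U]$ and $a^\sharp=[P,U^\sharp]$, so that $a^\sharp(z)=\overline{a(\bar z)}$. At $x=0$ we have $U=-iu(0)$, $U^\sharp=iu(0)$ and $U'=U^{\sharp\prime}=-u'(0)$. Hence $F=-\sqrt{\pi/2c}\;a^\sharp$, and $[U^\sharp,U]=-2icT$ on $(-1,1)$. On $(1,\infty)$, the behaviour at infinity gives $[U^\sharp,U]=2ic$.

Let $Y=P\ln(x-1)+(\mbox{holomorphic})$ be a second solution near $1$, with the principal logarithm. Then $[P,Y]=2$. So $U=\frac a2Y+\alpha P$ and $U^\sharp=\frac{a^\sharp}2Y+\alpha'P$ for some $\alpha,\alpha'$. To the right of $1$, this gives $[U^\sharp,U]=\alpha'a-\alpha a^\sharp$. To the left of $1$, the logarithm equals $\ln(1-x)+i\pi$ in $U$ and $\ln(1-x)-i\pi$ in $U^\sharp$, which adds $-i\pi aa^\sharp$ to the bracket. Therefore
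$$aa^\sharp=\frac{2c}\pi(1+T),$$
and $|F|^2=1+T$ on $\R$.

If $a(z)=0$, then $P=\alpha U$ with $\alpha\ne0$. Integrating $\frac d{dx}\Im\big((x^2-1)\overline PP'\big)=\Im z\,|P|^2$ over $(1,\infty)$ gives $c|\alpha|^2=\Im z\int_1^\infty|P|^2$, so $\Im z>0$. Thus all zeros of $a^\sharp$ lie in $\Im z<0$.

Finally let $z=\chi_n$. On $(1,\infty)$ we have $\psi_n/\psi_n(1)=P=(aU^\sharp-a^\sharp U)/(2ic)$. On the other hand, integration by parts in $\mu_n\psi_n=\mathcal F_c\psi_n$ gives
$$\mu_nP(x)=\frac{e^{icx}-(-1)^ne^{-icx}}{icx}+O(x^{-2})\qquad(x\to+\infty;\ n,c\mbox{ fixed}).$$
Hence $|a|^2=4/|\mu_n|^2=2c/(\pi\lambda_n)$, which is \eqref{lam}.
\end{proof}

Note that $F(\chi_0)>0$. For $\Im z\ge0$ let $\Theta=\frac\pi4+i\log F$, with $\log F(\chi_0)$ real. On the real axis, $\Theta=\theta+\frac i2\ln(1+T)$ with $\theta$ real.

\begin{lemma}\label{theta}
We have $\theta(\chi_n)=\pi N/2$ and $\partial_cL_n=-\pi/\big(2c\,\theta'(\chi_n)\big)$.
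\end{lemma}

\begin{proof}
Differentiating \eqref{ode} in $z$ and integrating over $(0,1)$ gives
\begin{equation}\label{pruf}
P(0)\,\partial_zP'(0)-P'(0)\,\partial_zP(0)=\int_0^1P^2\,dx .
\end{equation}
So the argument of $P(0)+iP'(0)$ increases strictly with real $z$. It is a multiple of $\pi/2$ exactly when $P$ is even or odd, that is, at the points $\chi_n$. For $z\ge0$, $\overline F$ is obtained from $P(0)+iP'(0)$ by multiplying the real and imaginary parts by positive factors. Hence $\theta(\chi_n)=\frac\pi4+\frac{n\pi}2$.

At $z=\chi_n$ we have $P(0)P'(0)=0$, so \eqref{pruf} gives $|F|^2\theta'=\frac\pi2T\int_0^1P^2$. By \eqref{lam}, this says that $\theta'(\chi_n)=\pi(1-\lambda_n)/(4\psi_n(1)^2)$. We conclude with the identity $\partial_c\ln\lambda_n=2\psi_n(1)^2/c$ of Fuchs \cite{Fu}, on which \cite{BK} also relies.
\end{proof}

\medskip
\noindent{\bf Second step: bounds for $T$ and proof of Theorem \ref{T1}.}
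\smallskip

Let $z\ge0$. For a positive $C^1$ function $g$ on $\R$ with $pg^2$ bounded, put
$$
I_z(g)=\int_\R\Big(pg'^2+Qg^2+\frac1{4pg^2}-c\Big)ds .
$$
The integrand is at least $\sqrt{Q/p}-c$, so $I_z(g)$ is well defined in $(-\infty,+\infty]$.

\begin{lemma}\label{var}
We have $\ln T(z)=\min_gI_z(g)$. The minimum is attained at $h(s)=\sqrt{u(s)u(-s)/(2cT)}$.
\end{lemma}

\begin{proof}
Let $\check u(s)=u(-s)$. Then $p(u\check u'-u'\check u)=2cT$. So, as $s\to+\infty$, we have $\check u\sim Te^{cs}/s$ and $\check u'/\check u\to c$. It follows that $h^2\sim1/(2cs^2)$ and $h'/h\to0$ at $\pm\infty$. Also $(\ln(\check u/u))'=1/(ph^2)$, and therefore
$$\lim_{R\to\infty}\int_{-R}^R\Big(\frac1{2ph^2}-c\Big)ds=\lim_{R\to\infty}\Big(\ln\frac{\check u(R)}{u(R)}-2cR\Big)=\ln T .$$
Substituting $u/h=\mathrm{const}\cdot\exp\big(-\int_0^s\frac{dt}{2ph^2}\big)$ in \eqref{imag} gives the Ermakov--Pinney equation \cite{Pi},
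\begin{equation}\label{EP}
-(ph')'+Qh=\frac1{4ph^3}.
\end{equation}
We now use Picone's inequality $g'^2\ge h'(g^2/h)'$ and the inequality $g^{-2}\ge2h^{-2}-g^2h^{-4}$. Together with \eqref{EP}, they give
$$pg'^2+Qg^2+\frac1{4pg^2}\ge\Big(pg^2\frac{h'}h\Big)'+\frac1{2ph^2},$$
with equality for $g=h$. Subtract $c$, integrate over $[-R,R]$ and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{Tb}
For $z\ge0$ and $w>0$,
\begin{equation}\label{T-1}
S(z+\tfrac14)\le\ln T(z)\le S(w)+\big(z-w+\delta(w)\big)S'(w).
\end{equation}
If $z+\frac14\ge c^2$, then
\begin{equation}\label{T-2}
\ln T(z)\le S(z+\tfrac14)+\tfrac34(z+\tfrac14)^{-1/2}.
\end{equation}
If $c\ge c_0$ and $z\ge c^2/2$, then
\begin{equation}\label{T-3}
(\ln T)'(z)=S'(z)\big(1+O(1/z)\big).
\end{equation}
\end{proposition}

\begin{proof}
From $\int h^2=-2\int shh'$ we get Hardy's inequality $\int ph'^2\ge\frac14\int h^2$. The lower bound in \eqref{T-1} then follows from $(Q+\frac14)h^2+1/(4ph^2)\ge\sqrt{(Q+\frac14)/p}$.

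For the upper bounds take $g=\big(4p(w+c^2s^2)\big)^{-1/4}$. Then $\int g^2=S'(w)$ and
$$I_z(g)=S(w)+(z-w)S'(w)+\int pg'^2 .$$
Put $m=w/c^2$, $X=s^2/(1+s^2)$ and $Y=s^2/(m+s^2)$. Then $2sg'=-(X+Y)g$, so that
$$pg'^2=\frac{(X+Y)^2}{4X}\,g^2,\qquad \int(X+Y)g^2=\int g^2 .$$
Since $(X+Y)/(4X)\le\delta(w)$, this proves \eqref{T-1}. If $m\ge1$, then $Y\le X\le1$, and so $(X+Y)^2/(4X)\le(1+3Y)/4$. Moreover $\int Yg^2\le c^{-1}\int_0^\infty s(m+s^2)^{-3/2}ds=w^{-1/2}$. Taking $w=z+\frac14$ proves \eqref{T-2}.

For \eqref{T-3} take $w=z$. By Lemma \ref{var}, $\ln T(z')\le\ln T(z)+(z'-z)\int h^2$ for all $z'\ge0$. Hence $(\ln T)'(z)=\int h^2$. It therefore suffices to show that $r=h/g$ equals $1+O(1/z)$. Since $m\ge\frac12$, we have $|g'/g|\le Cp^{-1/2}$ and $|(g'/g)'|\le C/p$, so $|(pg')'|\le Cg$. The function $r$ tends to $1$ at $\pm\infty$. At a critical point of $r$, equation \eqref{EP} reads
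$$Qg\,(r-r^{-3})=r(pg')'+pgr'' .$$
Thus $1-r^{-4}\le C/z$ at a maximum and $1-r^{-4}\ge-C/z$ at a minimum, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
Apply \eqref{T-1} with $z=\chi_n$ and $w=z_{n+1}$. By \eqref{lam} and Lemma \ref{sturm}, we get $S(z_n)<L_n<S(z_{n+1})$, which is the theorem. With $\nu$ as in the corollary, it follows that $\lambda_n>\varepsilon$ if $n+1\le\nu$, and that $\lambda_n<\varepsilon$ if $n\ge\nu$.
\end{proof}

\medskip
\noindent{\bf Third step: the phase $\theta$.}
\smallskip

In this step $c\ge c_0$. For real $t$ put
$$D(t)=\ln(1+T(t))-S_+(t),$$
where $S_+(t)=S(t)$ for $t\ge c^2$ and $S_+(t)=0$ otherwise. This function is locally Lipschitz. We write $S(c^2m)=c\,\sigma(m)$, where $\sigma$ does not depend on $c$. We fix a function $\tilde\sigma\in C^2(\R)$ that equals $\sigma$ on $[\frac12,2]$ and satisfies $\tilde\sigma'\asymp1$ and $|\tilde\sigma''|\le C$.

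\begin{lemma}\label{D}
The function $D$ extends holomorphically to $|z|<3c^2/4$, and $|D|\le Ce^{-\eta c}$ there. The difference $R(m)=D(c^2m)-\Lambda(c\tilde\sigma(m))$ satisfies
$$
|R(m)|\le\frac C{c(1+|m|)^{1/3}}\quad(m\in\R),\qquad |R'(m)|\le\frac C{c(1+|m|)^{4/3}}+Ce^{-\eta c|m-1|}\quad(m\ge-\tfrac12).
$$
\end{lemma}

\begin{proof}
Let $u_0$ be the function $u$ for $z=0$. Then $v=u/u_0$ satisfies
$$-v'(s)=\frac z{p(s)u_0(s)^2}\int_s^\infty u_0^2\,v,\qquad v(+\infty)=1 .$$
The function $(pu_0^2)^{-1}\int_s^\infty u_0^2$ is integrable on $[0,\infty)$, so this equation can be solved by iteration. The iteration shows that $v$ and $-v'$ have nonnegative Taylor coefficients in $z$. The same is then true of $u$, $-u'$ and $T$. So \eqref{T-1} gives $|T(z)|\le T(3c^2/4)\le Ce^{-\eta c}$ for $|z|\le3c^2/4$. This proves the first assertion. By Cauchy's estimate, it also proves the bounds on $R$ for $|m|\le\frac12$.

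Next let $z=t\le-c^2/2$. Then $P\ge1$ on $[0,1]$ and $-P'(0)=\int_0^1(c^2x^2-t)P\ge|t|$. Hence
$$1+T=|F|^2\ge\pi|T|\,|P(0)P'(0)|\ge\pi|T|\,|t| .$$
So $|D(t)|\le C/|t|$, which gives the bound on $R$ for $m\le-\frac12$.

Finally let $m\ge\frac12$, and put $\Delta=\ln T-S$ at the point $c^2m$. By \eqref{der}, \eqref{T-1} and \eqref{T-3}, we have $|\Delta|+m|\partial_m\Delta|\le Cc^{-1}m^{-1/3}$. We can write
$$D=\Lambda(S)+\kappa\Delta,\qquad \kappa=\int_0^1\frac{d\tau}{1+e^{-S-\tau\Delta}},$$
where $0<\kappa<1$ and $|\partial_m\kappa|\le Cce^{-|S|}$. On $[\frac12,2]$ we have $R=\kappa\Delta$ and $|S|\ge\eta c|m-1|$. For $m\ge2$, both $c\sigma$ and $c\tilde\sigma$ are at least $\eta c\sqrt m$, and their derivatives are $O(c)$. The bounds follow in both cases.
\end{proof}

\begin{proposition}\label{disp}
For $z\ge0$, we have the identity $\theta(z)=A(z)+\Hi D(z)$.
\end{proposition}

\begin{proof}
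The function
$$B(z)=z\int_0^1\frac{dx}{\big(c+\sqrt{c^2-zx^2}\big)\sqrt{1-x^2}}$$
is holomorphic for $\Im z>0$ and continuous for $\Im z\ge0$. It is real on $(-\infty,c^2]$, and $|B(z)|\le\pi|z|/(2c)$. Its derivative is $\frac12\int_0^1\big((1-x^2)(c^2-zx^2)\big)^{-1/2}dx$. Comparing with \eqref{der}, we find $B=A+\frac i2S_+$ on $[0,\infty)$.

By Lemma \ref{D}, the integral $\mathcal C(z)=\frac1{2\pi}\int_\R\frac{D(t)}{t-z}dt$ converges for $\Im z>0$. It has continuous boundary values $\Hi D+\frac i2D$, and its imaginary part is bounded. So the harmonic function $\Im(\Theta-B-\mathcal C)$ vanishes on $\R$. Since $F$ is of exponential type, this function is bounded above by a multiple of $1+|z|$. By the Phragm\'en--Lindel\"of principle and the Herglotz representation, it is a multiple of $\Im z$. Hence $\theta-A-\Hi D$ is an affine function on $[0,\infty)$.

Now fix $c$ and let $n\to\infty$. Lemma \ref{theta} and \eqref{chi} give $\theta(\chi_n)-A(\chi_n)\to0$. Lemma \ref{D} gives $D(t)=O(|t|^{-1/3})$ at $\pm\infty$ and $D'(t)=O(t^{-4/3})$ at $+\infty$, so $\Hi D(\chi_n)\to0$. The affine function is therefore zero.
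\end{proof}

\begin{proposition}\label{phase}
Put $J(z)=A(z)-\varphi(S(z))$ and $\gamma(z)=\ln\big(2+\frac{c^2}{c+|z-c^2|}\big)$. Then
\begin{align}
|\theta(z)-J(z)|&\le C\gamma(z)/c &&(0\le z\le40c^2),\label{p1}\\
|\theta'(z)-A'(z)|&\le C/c^3 &&(0\le z\le c^2/4),\label{p2}\\
J'(z)&\asymp\gamma(z)/c &&(2^{-10}c^2\le z\le40c^2,\ z\ne c^2).\label{p3}
\end{align}
\end{proposition}

\begin{proof}
Let $z=c^2m$. Since $\Hi$ commutes with dilations, Proposition \ref{disp} gives
$$\theta(z)-A(z)=\Hi[\Lambda(c\tilde\sigma)](m)+\Hi R(m).$$
The kernels $1/(y-m)$ and $\tilde\sigma'(y)/(\tilde\sigma(y)-\tilde\sigma(m))$ differ by a bounded function, and $\int\Lambda(c\tilde\sigma(y))\,dy\le C/c$. So a change of variable and \eqref{HL} show that the first term is $-\varphi(c\tilde\sigma(m))+O(1/c)$. Here we may replace $\tilde\sigma$ by $\sigma$, because outside $[\frac12,2]$ both values of $\varphi$ are $O(1/c)$.

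For the second term let $\varrho=\min(\frac12,\frac12|m-1|+\frac1c)$ and use Lemma \ref{D}. The part $|y-m|\le\varrho$ of the integral is bounded by
$$C\varrho\sup_{|y-m|\le\varrho}|R'(y)|\le C\varrho\big(c^{-1}+e^{-\eta c|m-1|/2}\big)\le C/c .$$
The remaining part is at most $Cc^{-1}\ln(2/\varrho)\le C\gamma(z)/c$. This proves \eqref{p1}.

For \eqref{p2}, we split the integral of $D(c^2y)/(y-m)$ at $|y|=\frac12$. The $m$-derivative of the outer part is at most $C\int_{|y|\ge1/2}|D(c^2y)|y^{-2}dy\le C/c$. The inner part equals
$$\int_{-1/2}^{1/2}\frac{D(c^2y)-D(c^2m)}{y-m}\,dy+D(c^2m)\ln\frac{1-2m}{1+2m}.$$
Its $m$-derivative is $O(e^{-\eta c})$, by Lemma \ref{D} and Cauchy's estimates. Since $\partial_z=c^{-2}\partial_m$, this proves \eqref{p2}.

For \eqref{p3}, let $y=|m-1|$. If $y\le\frac12$, then $cA'=\frac14\ln(1/y)+O(1)$, $cS'=\frac\pi2+O(y)$ and $|S|\asymp cy$. By \eqref{phi},
$$cJ'=\tfrac14\ln\frac1y-\tfrac14\ln\Big(1+\frac1{cy}\Big)+O(1)=\tfrac14\ln\frac1{y+1/c}+O(1).$$
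This gives \eqref{p3} when $y$ is less than a small absolute constant. For the other values of $y$, we have $cJ'=cA'+O(c^{-2})\asymp1$.
\end{proof}

\medskip
\noindent{\bf Fourth step: proofs of Theorems \ref{T2} and \ref{T3}.}
\smallskip

The right side of \eqref{ell} is a bounded continuous function of $\ell$, so a solution $\ell_n$ exists. Write $\ell_n=\Sigma(\nu^*)$, with $\nu^*=N+\frac2\pi\varphi(\ell_n)$. By \eqref{phi}, $|\nu^*-N|\le\frac14$ and
\begin{equation}\label{mv}
|\ell_n-\Sigma(N)|\le\frac C{1+|\ell_n|}\ \max_{|\nu-N|\le1/4}\Sigma'(\nu).
\end{equation}
By Theorem \ref{T1}, the three numbers $L_n$, $\ell_n$ and $\Sigma(N)$ lie between $\Sigma(n)$ and $\Sigma(n+1)$. This settles the compact range $N/2\le c\le c_0$. Three cases remain.

\smallskip
\emph{Case 1: $c\le N/2$.} Let $\nu$ be as in Lemma \ref{leg}. By \eqref{T-1} and \eqref{T-2}, $L_n=\Sigma(\nu)+O(1/N)$. By Lemmas \ref{leg} and \ref{Sig}(i),
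$$|\Sigma(\nu)-\Sigma(N)|\le C\frac{c^2}{N^3}\ln\Big(2+\frac Nc\Big)\le\frac CN .$$
Also $|\ell_n-\Sigma(N)|\le C/N$, by \eqref{mv} and Lemma \ref{Sig}(i). Since $r_n=O(1/N)$ and $\ln(n+2)+d\le CN$, both theorems hold.

\smallskip
\emph{Case 2: $N/2\le c\le16N$ and $c\ge c_0$.} Let $z^*=z_{\nu^*}$. Then $S(z^*)=\ell_n$ and $J(z^*)=\pi N/2=\theta(\chi_n)$. Both $z^*$ and $\chi_n$ lie in $[z_n,z_{n+1}]$, which is contained in $[2^{-10}c^2,40c^2]$ by \eqref{znu}. By \eqref{p1},
$$|J(\chi_n)-J(z^*)|\le C\gamma(\chi_n)/c .$$
We have $\gamma(t)\asymp\gamma(\chi_n)$ for $|t-\chi_n|\le c$. So \eqref{p3} gives $\min(c,|\chi_n-z^*|)\le C$, and hence $|\chi_n-z^*|\le C$ if $c_0$ is large. In this range $S'\asymp1/c$. By \eqref{T-1},
$$L_n=S(\chi_n)+O(1/c)=\ell_n+O(1/c),$$
which is Theorem \ref{T3}.

Put $\gamma_d=\ln(2+c/(1+d))$. By Lemma \ref{Sig}(ii), the maximum in \eqref{mv} is at most $C/\gamma_d$, and $1+|\ell_n|\ge\eta(1+d/\gamma_d)$. Hence $|\ell_n-\Sigma(N)|\le C/(\gamma_d+d)$. Now $\gamma_d+d\ge\gamma_d+\ln(1+d)\ge\ln(2+c)$, so $\gamma_d+d\ge\eta(\ln(n+2)+d)$. This gives Theorem \ref{T2}.

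\smallskip
\emph{Case 3: $c\ge\max(16N,c_0)$.} By \eqref{znu}, both $\chi_n$ and $z_N$ lie in $[0,c^2/4]$. On this interval $A'\asymp1/c$, $A''=O(c^{-3})$ and $\varphi(S)=O(1/c)$. Since $\theta(\chi_n)=A(z_N)$, estimate \eqref{p1} gives $|\chi_n-z_N|\le C$. Then \eqref{p2} gives $\theta'(\chi_n)=A'(z_N)+O(c^{-3})$. Comparing Lemma \ref{theta} with \eqref{dcS}, we obtain
\begin{equation}\label{dc}
\partial_c\big(L_n-\Sigma(N)\big)=O(c^{-2}),
\end{equation}
uniformly in $n$.

We integrate \eqref{dc} from $c$ to $\infty$. The value at infinity is given by the theorem of Fuchs \cite{Fu}: for fixed $n$ and $c\to\infty$,
$$1-\lambda_n(c)\sim\frac{4\sqrt\pi\,8^n}{n!}\,c^{n+1/2}e^{-2c}.$$
In the same limit, \eqref{der} gives $k^2=z_N/c^2=2N/c+O(c^{-2})$ and
$$\Sigma(N)=-2c+\frac{ck^2}2\ln\frac{16e}{k^2}+o(1)=-2c+N\ln\frac{8ec}N+o(1).$$
So $L_n-\Sigma(N)\to r_n$, and \eqref{dc} yields $|L_n-\Sigma(N)-r_n|\le C/c$. This is Theorem \ref{T2}. Finally, \eqref{mv} and Lemma \ref{Sig}(iii) give
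\begin{equation}\label{last}
|\ell_n-\Sigma(N)|\le Cc^{-1}\ln(c/N)\le C/N,
\end{equation}
and Theorem \ref{T3} follows. \hfill$\Box$

\medskip
Corollary \ref{C2} follows from Theorem \ref{T2}, because $\widehat\lambda_n=e^{-\Sigma(N)}\le1$, $r_n=O(1/N)$ and $d\le N$ in its range. We now show that the error terms cannot be improved.

\begin{proposition}\label{opt}
There is an absolute constant $C_1$ such that, for $c\ge c_0$ and $C_1\ln c\le d\le c/C_1$,
$$|L_n-\Sigma(N)-r_n|\asymp\frac1{\ln(n+2)+d}.$$
For fixed $n$ and $c\to\infty$, the difference $L_n-\ell_n$ tends to $r_n$, which is equivalent to $1/(24N)$ for large $n$.
\end{proposition}

\begin{proof}
If $C_1$ is large, we are in Case 2, and $|\ell_n|\asymp d/\gamma_d$ is large. So $|\varphi(\ell_n)|\asymp\gamma_d/d$ by \eqref{phi}, while $\Sigma'\asymp1/\gamma_d$ between $N$ and $\nu^*$. Hence $|\ell_n-\Sigma(N)|\asymp1/d$. This dominates $L_n-\ell_n-r_n=O(1/c)$ when $C_1$ is large. The second assertion follows from Case 3 and \eqref{last}.
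\end{proof}

Near $n=2c/\pi$ the elliptic integrals can be expanded. This proves, with an error term, the formula proposed by Slepian \cite{Sl}.

\begin{corollary}\label{C3}
Let $c\ge c_0$ and $N/2\le c\le16N$. Write $\lambda_n(c)=1/(1+e^{2\pi b})$. Then
$$\frac\pi2\Big(n+\frac12\Big)=c+b\ln(4c)-\arg\Gamma\Big(\frac12+ib\Big)+O\Big(\frac{(1+b^2)\ln c}c\Big).$$
In particular, the bandwidth $c_n^*$ at which $\lambda_n=\frac12$ is $\frac\pi2(n+\frac12)+O(n^{-1}\ln n)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Define $z=c^2(1+y)$ by $S(z)=L_n=2\pi b$. Then $z\in(z_n,z_{n+1})$ by Theorem \ref{T1}, and $|z-z^*|\le C$ by Case 2. So \eqref{p3} gives $J(z)=\pi N/2+O(c^{-1}\ln c)$. Integrating \eqref{der} from $c^2$, we get $|b|\asymp c|y|$ and
$$b=\frac{cy}4+O(cy^2),\qquad A(z)=c+\frac{cy}4\ln\frac{16e}{|y|}+O\big(cy^2\ln(2+1/|y|)\big).$$
Hence $A(z)=c+b\ln(4ec/|b|)+O\big((1+b^2)c^{-1}\ln c\big)$. Subtracting $\varphi(2\pi b)$ gives the formula. For the last assertion take $b=0$, and note that $n<2c_n^*/\pi<n+1$ by Theorem \ref{T1}.
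\end{proof}

\medskip
\noindent{\bf Concluding discussion.}
\smallskip

Theorem \ref{T1} and Lemma \ref{Sig} give $-\ln(1-\lambda_n)\asymp1+d/\ln(2+c/d)$ for all $n\le2c/\pi-1$. This is Kulikov's estimate \cite{Ku}, extended to the window of width $\ln^2c$ that his proof leaves out. Corollary \ref{C1} replaces the error $O(\ln c+|\ell|)$ of \cite{Az} by an error less than $1$, for every bandwidth and every threshold.

Two points remain open. We have not computed the constants in Theorems \ref{T2} and \ref{T3}, so certified numerical bounds should be taken from Theorem \ref{T1}. Also, the data below suggest that $\lambda_n<\widehat\lambda_n$ throughout the range $c\le\pi N/2$. We have not proved this inequality; Corollary \ref{C2} gives it only up to a factor $1+O(1/\ln(n+2))$.

\section{Numerical results}

This section is an illustration and plays no role in the proofs. Table 3 of \cite{BK} lists, to five digits, the values $|\mu_n|$ computed by Osipov and Rokhlin \cite{OR}. It also lists the values deduced from $\widehat\lambda_n$, and the parameter $k^2$ of \eqref{hat}. We use the first entry for each bandwidth.

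These eigenvalues are very small, so $L_n-\Sigma(N)$ is practically equal to $\ln(\widehat\lambda_n/\lambda_n)$. To first order in $\varphi$, Theorem \ref{T3} predicts for this quantity the value $2\varphi(L_n)\K'/\K$. The last column gives $\pi\K'/\K$, which is approximately the length of the interval in Theorem \ref{T1}.

\begin{center}
\begin{tabular}{cccccc}\hline
$c$&$n$&$L_n$&$10^3\ln(\widehat\lambda_n/\lambda_n)$&$10^3\cdot2\varphi(L_n)\K'/\K$&$\pi\K'/\K$\\ \hline
$250$&179&31.89&9.95&9.73&1.86\\
$1000$&659&29.09&8.40&8.38&1.46\\
$16000$&10213&25.53&6.71&6.69&1.02\\
$128000$&81518&24.03&5.84&5.82&0.84\\
$10^6$&636652&21.59&5.51&5.48&0.71\\ \hline
\end{tabular}
\end{center}

The correction $\varphi$ accounts for almost all of the discrepancy reported in \cite{BK}. In the last four rows, what remains is within the rounding error of the five-digit data.

\end{document}
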